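\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ntr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{Prethermalization for deformed Wigner matrices at all times}
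\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a relaxation formula for the dynamics of $H_0+\lambda W$, with $W$ a complex $N\times N$ Wigner matrix, for all weak couplings $\lambda\ge N^{-1/2+\epsilon}$ and with an error that does not grow in time. The random part of the error is $(N\lambda^2)^{-1/2}$, up to an arbitrarily small power of $N$, and this is optimal. For general entries the formula holds until $t=\lambda N^{3/2-\epsilon}$, beyond the Heisenberg time. It holds at every time if the entries have a smooth law, whereas for discrete laws that statement is false.
\end{abstract}

\maketitle

\section{Introduction}

A weak generic perturbation destroys the conservation laws of an isolated quantum system only slowly. Expectation values first follow the unperturbed dynamics, and may settle at a non-thermal value, before they move on to equilibrium. A standard model for this \emph{prethermalization}, in the tradition of Deutsch \cite{Deutsch}, is
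\[
H_\lambda:=H_0+\lambda W ,
\]
where $H_0$ is a deterministic $N\times N$ Hamiltonian and $W$ is a Wigner matrix. Given a state $P$ and an observable $A$, one studies
\[
\langle A\rangle_{P_\lambda(t)}:=\Tr[AP_\lambda(t)],\qquad P_\lambda(t):=\ee^{-\ii tH_\lambda}P\ee^{\ii tH_\lambda}.
\]

Following predictions of Nation and Porras \cite{NP} and of Dabelow and Reimann \cite{DR}, Erd\H os, Henheik, Reker and Riabov \cite{EHRR} proved the \emph{relaxation formula}
\begin{equation}\label{eq:old}
\langle A\rangle_{P_\lambda(t)}\approx \ee^{-2\alpha\lambda^2t}\langle A\rangle_{P_0(t)}+\langle A\rangle_{\widetilde P_{\lambda,t}}
\end{equation}
with explicit $\alpha$ and $\widetilde P_{\lambda,t}$. Their error vanishes in an iterated limit: first $N\to\infty$, then $\lambda\to0$ with $\lambda^2t$ fixed, and finally the energy width of $P$ tends to zero. Its random part is $C(\lambda,t)N^{-1/2}$, with an unspecified polynomial dependence on $\lambda^{-1}$ and $t$. This leaves open how weak the coupling may be, how large the fluctuations are, and whether the system stays in equilibrium.

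The time evolution of related models was studied in \cite{CES,PS,EHK}, also with errors that grow in $t$. Static questions are better understood. For $\lambda\gg N^{-1/2}$ the eigenvectors of $H_\lambda$ spread over about
\[
D:=N\lambda^2
\]
eigenvectors of $H_0$ \cite{vSW,Benigni}. Cipolloni, Erd\H os and Henheik \cite{CEH} recently proved local laws and the Eigenstate Thermalization Hypothesis (ETH) for arbitrary $H_0$ and $\lambda$, and we use their results as inputs. The ETH alone, however, says little about a prescribed time. If $P$ is an eigenstate of $H_0$, the off-diagonal part of $\langle A\rangle_{P_\lambda(t)}$ consists of about $D^2$ terms of size $D^{-3/2}$. One needs square-root cancellation among them, although their phases and their amplitudes depend on the same randomness.

\subsection{Description of the main results}
We keep the assumptions of \cite{EHRR} on the density of states, but take no limits.
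\begin{itemize}
\item Theorem \ref{thm:main} gives the relaxation formula for $\lambda\ge N^{-1/2+\epsilon}$ and states of macroscopic energy width, with random error $D^{-1/2}$. It covers $t\le\lambda N^{3/2-\epsilon}$ for all entry distributions, and all $t\ge0$ for smooth ones.
\item Theorem \ref{thm:free} describes the bulk dynamics with no deterministic error, for couplings up to order one.
\item Proposition \ref{prop:opt} shows that $D^{-1/2}$ is the true size of the fluctuations, and that for discrete entries the formula fails at some times.
\end{itemize}

\subsection{Outline of the paper}
The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. We first assume that $W$ has a small Gaussian component. For $t\le\sqrt N/\lambda$ we use the method of characteristics \cite{Pastur,vSW,CEH}. For later times we use an explicit approximate martingale built from a ratio of characteristic polynomials. It is a localized matrix version of a formula of Br\'ezin and Hikami \cite{BH}; diffusion equations for such ratios appear in \cite{Guhr}.

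The Gaussian component is then removed by extrapolating high moments in its variance. This step combines moment matching \cite{TV} and the interpolation of \cite{KY} with Richardson extrapolation, and is similar in spirit to the polynomial method of \cite{CGTV}. For smooth entries we use the reverse heat flow of \cite{EPRSY} instead. Appendix \ref{app} contains that argument and the inputs from \cite{CEH}.

\subsection{Notation}
We put $\ntr B:=N^{-1}\Tr B$, $B_{xy}:=\langle x,By\rangle$ and $|B|:=(B^*B)^{1/2}$. Constants in $\lesssim$, $\sim$ and $\cO$ depend only on fixed parameters, never on $N,\lambda,t,A,P$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $\cO(N^{-C})$ for every $C$. We write $X\prec Y$, or $X=\cO_\prec(Y)$, if $|X|\le N^cY$ w.v.h.p.\ for every $c>0$, uniformly in all parameters. At real arguments, Stieltjes transforms denote boundary values from above.

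\section{Main Results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}[Wigner matrix]\label{ass:W}
The entries $w_{ab}$, $a\le b$, of $W=W^*$ are independent. They are distributed as $N^{-1/2}\chi_{\rm od}$ for $a<b$ and as $N^{-1/2}\chi_{\rm d}$ for $a=b$. Both variables are centered, $\E|\chi_{\rm od}|^2=\E\chi_{\rm d}^2=1$, $\E\chi_{\rm od}^2=0$, and $\E|\chi_{\rm od}|^p+\E|\chi_{\rm d}|^p\le C_p$ for all $p$.
\end{assumption}

This is the class for which the proofs in \cite{EHRR} are written. We say that $W$ has \emph{smooth entries} if $\chi_{\rm d}$ and $\chi_{\rm od}$ have $N$-independent $C^\infty$ densities $\mathsf p$, on $\R$ and $\C$ respectively, each derivative of which has the form $h\mathsf p$ with $h\in\bigcap_{q<\infty}L^q(\mathsf p)$. Examples are the GUE and densities $\ee^{-V}$ for which all derivatives of $V$ grow at most polynomially.

Fix a compact interval $I$ and $\kappa>0$, and let $I_k:=I+[-k\kappa,k\kappa]$.

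\begin{assumption}[Density of states]\label{ass:H}
The matrix $H_0=\sum_j\mu_j\pr{u_j}$ is deterministic and Hermitian, with $\|H_0\|\lesssim1$ and resolvent $M_0(z)$. There is a probability density $\rho_0$, with Stieltjes transform $m_0$, such that
\[
|\ntr{M_0(z)}-m_0(z)|\le\epsilon_0\qquad\text{for }\Im z\ge\eta_0 .
\]
On $I_7$ we have $\rho_0\gtrsim1$ and $\|\rho_0\|_{C^{1,1}}\lesssim1$.
\end{assumption}

\begin{assumption}[State and observable]\label{ass:P}
The matrices $A=A^*$ and $P\ge0$ are deterministic, with $\|A\|\le1$ and $\Tr P=1$. Moreover, $P=\mathbf 1_I(H_0)P\mathbf 1_I(H_0)$.
\end{assumption}

\subsection{Relaxation at all times}
Let $p_j:=P_{u_ju_j}$, $\alpha_j:=\pi\rho_0(\mu_j)$ and $\Pi:=\mathbf 1_{I_1}(H_0)$. Since the energy window does not shrink, the damping factor becomes a matrix and includes a level shift:
\begin{align*}
g_\lambda(t)&:=\sum_{\mu_j\in I}\ee^{\ii\lambda^2t\,m_0(\mu_j)}\pr{u_j},\\
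\widetilde P_{\lambda,t}&:=\frac{2\lambda^2}N\sum_{j,k}p_j\int_0^t\ee^{-2\alpha_j\lambda^2s}\,\frac{\sin (s(\mu_k-\mu_j))}{\mu_k-\mu_j}\,\rd s\;\pr{u_k}.
\end{align*}

\begin{theorem}[Relaxation formula]\label{thm:main}
Under Assumptions \ref{ass:W}--\ref{ass:P} there is a constant $c_*>0$ with the following property. Fix $\epsilon>0$, and suppose that $N^{-1/2+\epsilon}\le\lambda\le c_*$, $\epsilon_0\le c_*$ and $\eta_0\le c_*\lambda^2$. Then
\begin{equation}\label{eq:main}
\langle A\rangle_{P_\lambda(t)}=\Tr\big[A\,g_\lambda(t)P_0(t)g_\lambda(t)^*\big]+\langle A\rangle_{\widetilde P_{\lambda,t}}+\cE,
\end{equation}
where
\[
\cE=\cO\big(\epsilon_0+\lambda^2|\log\lambda|+\lambda\|[A,\Pi]\|\big)+\cO_\prec\Big(\frac1{\lambda\sqrt N}\Big).
\]
This holds uniformly
\begin{itemize}
\item[(a)] in $0\le t\le\lambda N^{3/2-\epsilon}$, for every Wigner matrix;
\item[(b)] in $0\le t<\infty$, if $W$ has smooth entries.
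\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Replacing $m_0(\mu_j)$ by its value at one reference energy gives \eqref{eq:old}, up to a normalization that tends to one in the limit taken in \cite{EHRR}.
\item[(ii)] By a grid argument, the bound holds simultaneously for all admissible times in any given interval of length $N^C$.
\item[(iii)] If the $\mu_j$ are the quantiles of $\rho_0$, one may take $\eta_0=c_*\lambda^2$ and $\epsilon_0\sim1/D$. For a conserved quantity $A$ of $H_0$ the error is then $\cO(\lambda^2|\log\lambda|)+\cO_\prec(D^{-1/2})$.
\end{itemize}
\end{remark}

The long time limit of $\widetilde P_{\lambda,t}$ is
\[
\widetilde P_\lambda:=\frac{2\lambda^2}N\sum_{\mu_j\in I}\sum_k\frac{p_j}{(\mu_k-\mu_j)^2+(2\alpha_j\lambda^2)^2}\pr{u_k}.
\]

\begin{corollary}[Prethermalization]\label{cor}
In the setting of Theorem \ref{thm:main}, let $T:=\lambda^2t$ and $\alpha:=\pi\min_I\rho_0$. Then
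\[
\big|\langle A\rangle_{P_\lambda(t)}-\langle A\rangle_{P_0(t)}\big|\lesssim T+|\cE|,\qquad
\big|\langle A\rangle_{P_\lambda(t)}-\langle A\rangle_{\widetilde P_\lambda}\big|\lesssim(1+T)\ee^{-2\alpha T}+|\cE| .
\]
\end{corollary}

Thus a plateau of the unperturbed dynamics survives for $t\ll\lambda^{-2}$, and the value reached for $t\gg\lambda^{-2}$ persists throughout the range of the theorem.

\subsection{Finite coupling}
Let $M(z)$ be the unique solution of the Matrix Dyson Equation
\begin{equation}\label{eq:MDE}
M(z)=M_0(\omega(z)),\qquad\omega(z):=z+\lambda^2m(z),\qquad m:=\ntr M,\qquad \Im z\,\Im M(z)>0 .
\end{equation}
Taking imaginary parts gives $\ntr{|M|^2}\le\lambda^{-2}$. Each eigenvalue $\nu_j:=(\mu_j-\omega)^{-1}$ of $M$ is the Stieltjes transform of a probability density $\varrho_j$. Put $\rho:=N^{-1}\sum_j\varrho_j$ and $\rho^A:=N^{-1}\sum_jA_{u_ju_j}\varrho_j$. For a bounded $C^1$ function $f$ with bounded derivative, define
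\begin{gather*}
f^\sharp:=\sum_j\Big(\int f\varrho_j\Big)\pr{u_j},\qquad h_j(y):=\int\frac{f(x)-f(y)}{x-y}\varrho_j(x)\,\rd x,\\
\cF[f]:=\Tr\big[Af^\sharp P(f^\sharp)^*\big]+\lambda^2\sum_jp_j\int|h_j(y)|^2\rho^A(y)\,\rd y .
\end{gather*}
Fix a smooth function $\phi:\R\to[0,1]$ supported in $I_3$, and let $f_t(x):=\phi(x)\ee^{-\ii tx}$.

\begin{theorem}[Bulk dynamics]\label{thm:free}
Let $W$ satisfy Assumption \ref{ass:W}, and let $\|H_0\|\lesssim1$ and $N^{-1/2+\epsilon}\le\lambda\le1$. Suppose that
\begin{equation}\label{eq:bulk}
\Im m(z)\gtrsim1,\qquad|m(z)|+\lambda^2|m'(z)|\lesssim1\qquad\text{for }z\in I_5+\ii(0,1].
\end{equation}
Then, for every deterministic state $P$ and observable with $\|A\|\le1$,
\[
\Tr\big[A\,\phi(H_\lambda)P_\lambda(t)\phi(H_\lambda)\big]=\cF[f_t]+\cO_\prec(D^{-1/2})
\]
in both cases (a) and (b) of Theorem \ref{thm:main}.
\end{theorem}

\subsection{Optimality}

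\begin{proposition}\label{prop:opt}
In the setting of Theorem \ref{thm:main}, with $c_*$ small and $N$ large, let $P=\pr{u_j}$ with $\mu_j\in I$.
\begin{itemize}
\item[(a)] There is a constant $C$ such that, for every $t\ge C\lambda^{-2}$ covered by the theorem, some observable with $\|A\|\le1$ and $[A,\Pi]=0$ satisfies $\operatorname{Var}\langle A\rangle_{P_\lambda(t)}\gtrsim1/D$.
\item[(b)] If the entry distributions are purely atomic, there are arbitrarily large deterministic times at which $\langle P\rangle_{P_\lambda(t)}\ge1-2/N$ with probability at least $1-1/N$. As $\langle P\rangle_{\widetilde P_\lambda}\sim1/D$, the conclusion of Theorem \ref{thm:main} fails at these times.
\end{itemize}
\end{proposition}

The exponent $-1/2$ in the condition on $\lambda$ cannot be lowered, since for $D\ll1$ the predicted weight $\langle P\rangle_{\widetilde P_\lambda}$ exceeds one. We do not settle three points: the real symmetric case, the need for the term $\lambda\|[A,\Pi]\|$, and the behavior of non-smooth entries between $t=\lambda N^{3/2}$ and the recurrence times.

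\section{Proofs}\label{sec:proofs}

We begin with Theorem \ref{thm:free}. By linearity we may take $P=\pr\psi$, so the quantity to be bounded is
\[
Z:=\langle f_t(H_\lambda)\psi,Af_t(H_\lambda)\psi\rangle-\cF[f_t].
\]
Put $\tau:=\lambda^2$ and $t_*:=\sqrt N/\lambda$, so that $\tau t_*=N/t_*=D^{1/2}\ge N^\epsilon$. Fix $\xi\in(0,\epsilon/20)$. In factors $N^{C\xi}$, the constant $C$ is absolute.

Call $W$ \emph{$\gamma$-divisible} if it is distributed as $\sqrt{1-\gamma}\,\widetilde W+\sqrt\gamma\,V$, where $\widetilde W$ is a Wigner matrix and $V$ is an independent GUE matrix. This property persists when $\gamma$ is decreased.

\begin{proposition}[Gaussian divisible case]\label{prop:div}
Let $\gamma:=N^{-5\xi}$ if $t\le N^{1+\xi}$, and $\gamma:=N^{2+\xi}/(t^2D)$ otherwise. If $W$ is $\gamma$-divisible, then $Z\prec N^{C\xi}D^{-1/2}$, uniformly in $t\ge0$.
\end{proposition}

Steps (i) and (ii) below prove this for $t\le t_*$ and $t\ge t_*$, respectively. Step (iii) removes the Gaussian component. The remaining results are derived in Sections \ref{sec:golden} and \ref{sec:opt}.

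\subsection{Preliminaries}
For $0\le s\le\tau$ write $H^s=H_0+\sqrt s\,W$, where $W$ may be any Wigner matrix. Denote its resolvent by $G^s$, its eigenvalues by $E_i$ and its eigenvectors by $v_i$, and put $c_i:=\langle v_i,\psi\rangle$. Let $M^s$ solve \eqref{eq:MDE} with $s$ in place of $\lambda^2$. By uniqueness,
\[
M^s(z_s)=M(z),\qquad z_s:=z+(\tau-s)m(z).
\]
The following consequences of \cite{CEH} are derived in Appendix \ref{app:input}.

\begin{lemma}[A priori bounds]\label{lem:input}
Let the matrix $B$ and the unit vector $x$ be deterministic.

(a) If $\Re z\in I_5$, $N^{\xi-1}\le|\Im z|\le1$ and $|\zeta-z_s|\le|\Im z_s|/2$, then
\begin{equation}\label{eq:LL}
\ntr{(G^s-M^s)(\zeta)B}\prec\frac{\|B\|}{N|\Im z_s|},\qquad (G^s-M^s)(\zeta)_{xx}\prec\frac{|\Im M(z)_{xx}|}{\sqrt{N|\Im z_s|}} .
\end{equation}

(b) The function $\mathfrak a:=\rho^A/\rho$ is Lipschitz on $I_5$ with constant $\cO(1/\tau)$. Let $s\ge(1-c)\tau$ for a small constant $c$. Then $\Im\ntr{G^s}\gtrsim1$ on $I_4+\ii[N^{\xi-1},1]$ w.v.h.p. Simultaneously for all intervals $J\subset I_4$ and all $E_i,E_j\in I_4$,
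\begin{equation}\label{eq:ETH}
\begin{gathered}
\#\{k:E_k\in J\}\prec1+N|J|,\qquad|\langle v_i,x\rangle|^2\prec D^{-1},\\
A_{v_iv_j}-\delta_{ij}\mathfrak a(E_i)\prec D^{-1/2}+(\tau-s)/\tau .
\end{gathered}
\end{equation}
\end{lemma}

In the situation of (b), summation over the eigenvalues gives, for $\Re z\in I_{7/2}$ and any $\eta=|\Im z|>0$,
\begin{equation}\label{eq:absG}
\Tr|G^s(z)|\prec NL,\qquad|G^s(z)|_{xx}\prec L/\tau,\qquad L:=1+(N\eta)^{-1}.
\end{equation}

By \emph{the flow} we mean Hermitian Brownian motion, $\rd H_{ab}\,\rd H_{cd}=N^{-1}\delta_{ad}\delta_{bc}\,\rd s$, started at some time $s_0$ from a matrix $H^{s_0}$. At each later time it is again of the form $H^s$. If $W$ is $\gamma$-divisible, then $H_\lambda$ is distributed as the value at time $\tau$ of such a flow, for any $s_0\in[(1-\gamma)\tau,\tau]$.

All our $\prec$ bounds on drifts and quadratic variation densities also hold deterministically with an extra factor $N^C$, independent of $t$. They can therefore be integrated in time, by the inequalities of Minkowski and Burkholder--Davis--Gundy.

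Finally, we represent $f_t$ by resolvents. Let $\eta:=\min\{1/t,1/t_*\}$, and apply the Cauchy--Pompeiu formula in the strip $|\Im z|\le\eta$ to $\ee^{-\ii tz}\sum_{k\le n}\phi^{(k)}(\Re z)(\ii\Im z)^k/k!$. The area term is $\cO(\eta^{n-1})$ in $C^1(\R)$, and $\eta\le N^{-1/2}$. For large $n$ we get
\begin{equation}\label{eq:contour}
\|f_t-f_*\|_{C^1}\le N^{-10},\qquad f_*(x):=\int\frac{\ff(\rd z)}{x-z},
\end{equation}
where $\ff$ is a complex measure with bounded density on the two segments $I_3\pm\ii\eta$.

\subsection{Step (i): Times $t\le t_*$}
Here $\eta=1/t_*$. Put $\eta_s:=\eta+\tau-s$ and $G_z:=G^s(z_s)$. By \eqref{eq:bulk} we have $|x-z_s|\sim|x-\Re z|+\eta_s$ for $x\in\R$ and $z\in\operatorname{supp}\ff$. Hence
\begin{equation}\label{eq:int}
\int\frac{|\ff|(\rd z)}{|x-z_s|}\lesssim\log N,\qquad\int\frac{|\ff|(\rd z)}{|x-z_s|^2}\lesssim\frac1{\eta_s},\qquad\int\|G_zy\|^2|\ff|(\rd z)\lesssim\frac{\|y\|^2}{\eta_s}.
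\end{equation}
Define
\begin{gather*}
\beta(z,w):=\int\frac{\rho^A(y)\,\rd y}{(y-z)(y-\bar w)}=\frac{\ntr{(M(z)-M(\bar w))A}}{z-\bar w},\qquad A_s:=A+(\tau-s)\beta(z,w),\\
\Phi_s:=\iint\langle G_w\psi,A_sG_z\psi\rangle\,\ff(\rd z)\overline{\ff(\rd w)} .
\end{gather*}
Then $\Phi_\tau=\langle f_*(H^\tau)\psi,Af_*(H^\tau)\psi\rangle$. At $s=0$ we have $G_z=M(z)$. Moreover $\int\nu_j(z)(y-z)^{-1}\ff(\rd z)=-h_j(y)$ for $f=f_*$, so $\Phi_0=\cF[f_*]$. For $t\le t_*$, Proposition \ref{prop:div} thus follows from the next two lemmas.

\begin{lemma}\label{lem:flow1}
Along the flow, $\Phi_{s_1}-\Phi_{s_0}\prec D^{-1/2}$ for all $0\le s_0\le s_1\le\tau$.
\end{lemma}

\begin{lemma}\label{lem:kin}
For $s=(1-N^{-5\xi})\tau$ and every Wigner matrix, $\Phi_s-\Phi_0\prec N^{C\xi}D^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flow1}]
It\^o's formula gives $\rd G_z=-G_z\,\rd H\,G_z+(\ntr{G_z}-m(z))G_z^2\,\rd s$. With $y_z:=\int A_s^*G_w\psi\,\ff(\rd w)$, we obtain
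\begin{equation}\label{eq:ito}
\rd\Phi_s=2\Re\int\langle y_z,\rd G_z\,\psi\rangle\ff(\rd z)+\iint\big(\ntr{G_w^*A_sG_z}-\beta\big)\langle G_w\psi,G_z\psi\rangle\,\ff(\rd z)\overline{\ff(\rd w)}\,\rd s .
\end{equation}
Since $|\rho^A|\le\rho\lesssim1$ on $I_5$, the $|\ff|$-integral of $|\beta|$ in either variable is $\cO(\log^2N)$. Consequently $|\langle v_i,y_z\rangle|\le y_i$, with numbers $y_i$ that do not depend on $z$ and satisfy $\sum y_i^2\prec1$. By \eqref{eq:LL} and \eqref{eq:int}, the drift of the first term in \eqref{eq:ito} is $\cO_\prec(1/(N\eta_s^2))$.

The Cauchy--Schwarz inequality with weight $|E_i-z_s|^{-1}$ yields
\begin{equation}\label{eq:QV}
\sum_{i,j}y_i^2|c_j|^2\Big(\int\frac{|\ff|(\rd z)}{|E_i-z_s||E_j-z_s|}\Big)^2\lesssim(\log N)^2\sum_iy_i^2\,\sup_z\|G_z\psi\|^2 .
\end{equation}
Here $\|G_z\psi\|^2=|\Im(G_z)_{\psi\psi}|/|\Im z_s|\prec1/(\tau\eta_s)$, by \eqref{eq:LL} and $\|M\|\lesssim1/\tau$. The quadratic variation of $\Phi_s$ therefore has density $\cO_\prec(1/(D\eta_s))$.

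In the second term of \eqref{eq:ito}, $\ntr{G_w^*A_sG_z}$ is the divided difference of $\ntr{A_sG^s(\cdot)}$ at $z_s$ and $\bar w_s$. The same divided difference of $\ntr{A_sM^s(\cdot)}$ equals
\[
\frac{\beta\,(z-\bar w)+(\tau-s)\beta\,(m(z)-m(\bar w))}{z_s-\bar w_s}=\beta .
\]
We apply \eqref{eq:LL}, together with Cauchy's formula if $|z_s-\bar w_s|\le|\Im z_s|/4$, and find
\[
\ntr{G_w^*A_sG_z}-\beta\prec\frac1{N\eta_s}\cdot\frac{1+\eta_s|\beta|}{|\Re z-\Re w|+\eta_s}.
\]
The last fraction has $|\ff|$-integral $\cO_\prec(1)$ in either variable. By Schur's test and \eqref{eq:int}, the second term of \eqref{eq:ito} is also $\cO_\prec(1/(N\eta_s^2))$. Integration in $s$ gives the bound $D^{-1/2}+1/(N\eta)=2D^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kin}]
Let $Y:=\int G_z\psi\,\ff(\rd z)$, $U:=\langle Y,AY\rangle$ and $K:=1/\eta_s\le N^{5\xi}/\tau$. Treat $\langle G_w\psi,G_z\psi\rangle$ as a divided difference, as above, and use the second bound in \eqref{eq:LL}. Since $\int|\Im M(z)_{\psi\psi}|\,|\ff|(\rd z)\lesssim1$, the difference $\Phi_s-U$ equals a deterministic number, the same for all Wigner matrices, up to $\cO_\prec(\sqrt{K/N})$.

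For the GUE the lemma follows from Lemma \ref{lem:flow1} with $s_0=0$. It therefore suffices to transfer a bound $U-q\prec N^{C\xi}D^{-1/2}$, with $q$ real and deterministic, from the GUE to $W$.

Let $\partial^k$ be any derivative of order $k\ge1$ in $H_{ab},H_{ba}$. We claim that, simultaneously for all unit vectors $y$,
\begin{equation}\label{eq:der}
\begin{gathered}
\|\partial^kY\|\lesssim K^k,\qquad\sum_{a,b}|\langle y,\partial Y\rangle|^2\prec K^2,\qquad\sum_{a,b}\|\partial^kY\|^2\prec NK^{2k-1},\\
\sum_{a,b}|\langle y,\partial^kY\rangle|\prec NK^{k-1}\quad(k\ge2).
\end{gathered}
\end{equation}
The first two bounds follow from \eqref{eq:int} and \eqref{eq:QV}.

For the other two, put $g_a:=|G_z|_{aa}$. Then $g_a\lesssim K$, and $\sum_ag_a\prec N$ by \eqref{eq:absG}. The quantity $\langle y,\partial^kY\rangle$ is a sum of terms $\pm\int(G_z)_{yc}\,\pi_z\,(G_z)_{d\psi}\,\ff(\rd z)$. Here $c,d\in\{a,b\}$, the factor $\pi_z$ is a product of $k-1$ resolvent entries, and each of $a,b$ occurs $k$ times in total. The inequality $|G_{xy}|^2\le|G|_{xx}|G|_{yy}$ gives $|\pi_z|^2\le(g_ag_b)^k/(g_cg_d)$. Together with \eqref{eq:int}, it also bounds the squared modulus of each term by
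\[
C\log N\int\frac{(g_ag_b)^k}{g_d}\,|(G_z)_{d\psi}|^2\,|\ff|(\rd z).
\]
Summing over $a,b$ gives the third bound. For $k\ge2$, Cauchy--Schwarz shows that the absolute values of the integrands sum to $\cO_\prec(NK^{k-2})\|G_zy\|\|G_z\psi\|$, whether or not $c=d$. This gives the fourth bound.

Put $\theta:=K\sqrt{\tau/N}\le N^{5\xi}D^{-1/2}$ and $d_k:=(\tau/N)^{k/2}|\partial^kU|$. By Leibniz' rule, $\|Y\|\lesssim\log N$ and \eqref{eq:der},
\[
d_k\lesssim\theta^k\log N,\qquad\sum_{a,b}d_k\prec N^{5\xi}\theta^{k-2}\quad(k\ge2),\qquad\sum_{a,b}d_k^2\prec N^{5\xi}\theta^2\quad(k\ge1).
\]
Hence $\sum_{a,b}d_{k_1}\cdots d_{k_r}\prec N^{5\xi}\theta^r$ whenever $k_1+\dots+k_r\ge3$.

Now interpolate by $\sqrt{1-u}\,W+\sqrt u\,V$, with $V$ a GUE matrix, and apply the cumulant expansion to $\partial_u\E(U-q)^{2p}$. The second order terms cancel. The remainder of a sufficiently high order is negligible, by the deterministic bound on $d_k$. For the other terms, Young's inequality gives
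\[
|\partial_u\E(U-q)^{2p}|\lesssim\E(U-q)^{2p}+(N^{11\xi}D^{-1/2})^{2p}.
\]
Gronwall's lemma completes the proof, since $p$ is arbitrary.
\end{proof}

\subsection{Step (ii): Times $t\ge t_*$}
In this range Proposition \ref{prop:div} follows from two lemmas.

\begin{lemma}\label{lem:flow2}
If $t\ge t_*$ and $W$ is $\gamma$-divisible, then
\[
\langle f_t(H_\lambda)\psi,Af_t(H_\lambda)\psi\rangle-(\phi^2\mathfrak a)(H_\lambda)_{\psi\psi}\prec N^{C\xi}D^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:stat}
For $t\ge t_*$ and every Wigner matrix, both $(\phi^2\mathfrak a)(H_\lambda)_{\psi\psi}$ and $\cF[f_t]$ equal $\sum_jp_j\int\phi^2\mathfrak a\varrho_j+\cO_\prec(D^{-1/2})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flow2}]
\emph{Parameters.} Set
\[
\delta_*:=\begin{cases}N^{\xi-1},&t\le N^{1-\xi},\\ D^{1/4}/t,&N^{1-\xi}<t\le N^{1+\xi},\\ N^\xi/t,&t>N^{1+\xi},\end{cases}
\qquad\sigma:=\frac{N\delta_*}t,\qquad\Theta:=\frac{N^{2\xi}}{\sqrt D}.
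\]
We run the flow on $[\tau-\sigma,\tau]$. Within this proof,
\[
\delta:=\frac{t(\tau-s)}N\in[0,\delta_*],\qquad\eta:=\frac1t+\frac\delta2,\qquad L:=1+\frac1{N\eta},\qquad R_s:=\frac{L(1+N\delta)}{t^2\eta^3}.
\]
In all three cases,
\begin{equation}\label{eq:par}
\frac\sigma\tau\le\min\{\gamma,\Theta\},\qquad\frac\eta\tau\le\frac{t\eta^2}\tau\lesssim\Theta,\qquad\int_{\tau-\sigma}^\tau R_s\,\rd s\lesssim N^{2\xi}.
\end{equation}
For the last bound, note that in the first case $R_s\lesssim N^\xi t$ and $\sigma=N^\xi/t$. In the other cases the integral is at most $Ct^{-3}\int_{1/t}^\infty(1+N\eta)^2\eta^{-4}\rd\eta\lesssim1+N^2/t^2$.

\emph{An approximate martingale.} For $\Im\zeta>-\delta/2$ let $z_\pm:=\zeta\pm\ii\delta/2$, $G_\pm:=(H-z_\pm)^{-1}$ and
\[
B:=\frac{\det(H-z_-)}{\det(H-z_+)},\qquad Q:=BG_-G_+ .
\]
By Cramer's rule, $Q$ is smooth even where $z_-$ is an eigenvalue of $H$. We have $Qv_j=q_jv_j$ with
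\[
q_j=r_j^2\prod_{k\ne j}b_k,\qquad r_k:=\frac1{E_k-z_+},\qquad b_k:=1+\ii\delta r_k,\qquad|b_k|^2=1-2\delta\,\Im\zeta\,|r_k|^2 .
\]
The generator of the flow is $\cL=(2N)^{-1}\sum_{a,b}\partial_{ab}\partial_{ba}$. From $\partial_{ab}B=B(G_--G_+)_{ba}=-\ii\delta Q_{ba}$ and $\partial_{z_\pm}B=\pm B\Tr G_\pm$ we get
\begin{align*}
2N\cL B&=B\big[\Tr(G_--G_+)^2-(\Tr G_-)^2+(\Tr G_+)^2\big]\\
&=\Big(\partial_{z_+}^2-\partial_{z_-}^2-\frac2{\ii\delta}(\partial_{z_+}+\partial_{z_-})\Big)B=-2\ii\delta\,\partial_\zeta\partial_\delta(B/\delta).
\end{align*}
Since $\cL$ commutes with $\partial_{ab}$, it follows that
\begin{equation}\label{eq:PDE}
\cL Q=-\ii N^{-1}\partial_\zeta\partial_\delta Q .
\end{equation}

Now take $\zeta=x+\ii/t$, so that $|b_k|\le1$ and $\Im z_+=\eta$. For $\varphi\in\{\phi,\phi\mathfrak a\}$ define
\[
X_s[\varphi]:=-\frac1{2\pi t}\int\varphi(x)\ee^{-\ii t\zeta}Q\,\rd x,\qquad
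\Xi_s:=\big\langle X_s[\phi]\psi,\,AX_s[\phi]\psi-X_s[\phi\mathfrak a]\psi\big\rangle .
\]
Clearly $\|X_s[\varphi]\|\lesssim1/(t\eta)\le1$. At $s=\tau$ we have $q_j=(E_j-\zeta)^{-2}$, and $\varphi=1$ would give exactly $\ee^{-\ii tH}$ by the residue theorem. Since $|\varphi|\le1$ and $|\varphi'|\lesssim1/\tau$,
\[
\|X_\tau[\varphi]-\varphi(H)\ee^{-\ii tH}\|\lesssim\frac1t\int\frac{\min\{1,|u|/\tau\}}{u^2+t^{-2}}\,\rd u\lesssim\frac{\log(\tau t)}{\tau t}\prec D^{-1/2}.
\]
It therefore suffices to show that $\Xi_\tau\prec N^{C\xi}D^{-1/2}$.

\emph{The initial value.} Let $\delta=\delta_*$. For $\Im\zeta=y$, the formula for $|b_k|^2$ gives
\begin{equation}\label{eq:decay}
|\ee^{-\ii t\zeta}q_j|\le|r_j|^2\exp\Big[y\Big(t-\delta\sum_{k\ne j}|r_k|^2\Big)\Big].
\end{equation}
If $t\le N^{1-\xi}$, we keep $y=1/t$. Then $\delta\sum_k|r_k|^2=N\delta\,\Im\ntr{G_+}/\eta\gtrsim N^\xi t$ w.v.h.p., while the term $k=j$ is at most $t$. Thus $\|X_{\tau-\sigma}[\phi]\|\lesssim\exp(-cN^\xi)$.

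If $N^{1-\xi}<t\le N^{1+\xi}$, then $\|X_{\tau-\sigma}[\varphi]\|\lesssim1/(t\eta)\lesssim D^{-1/4}$ for both $\varphi$.

If $t>N^{1+\xi}$, we lower $y$ from $1/t$ to $-\delta/4$. On the way, $\delta\sum_k|r_k|^2\prec N+1/\delta\le2N^{-\xi}t$ by \eqref{eq:absG}. So the exponential in \eqref{eq:decay} stays bounded w.v.h.p., and it ends below $\exp(-N^\xi/8)$. By analyticity, the $y$-derivative of $\int\phi\,\ee^{-\ii t\zeta}q_j\,\rd x$ is $-\ii\int\phi'\,\ee^{-\ii t\zeta}q_j\,\rd x=\cO(1/\delta)$. Hence $\|X_{\tau-\sigma}[\phi]\|\lesssim1/t+\exp(-N^\xi/8)$.

In all cases we conclude that $\Xi_{\tau-\sigma}\prec D^{-1/2}$.

\emph{The drift of $X_s$.} We use \eqref{eq:PDE} and integrate by parts in $x$. The term in which the derivative hits $\ee^{-\ii t\zeta}$ cancels against $\partial_s=-(t/N)\partial_\delta$. This leaves
\[
(\partial_s+\cL)X_s[\varphi]=-\frac\ii{2\pi tN}\int\varphi'(x)\ee^{-\ii t\zeta}\partial_\delta Q\,\rd x .
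\]
As $\partial_\delta b_k=\frac\ii2r_k(1+b_k)$, we have $|\partial_\delta q_j|\le|r_j|^2\sum_k|r_k|\prec NL|r_j|^2$. The drift thus has norm $\cO_\prec(L/(\tau t\eta))=\cO_\prec(\Theta R_s)$.

\emph{The noise of $X_s$.} The increments $\rd h_{ij}:=\langle v_i,\rd H\,v_j\rangle$ satisfy $\overline{\rd h_{ij}}\,\rd h_{kl}=N^{-1}\delta_{ik}\delta_{jl}\,\rd s$. By first order perturbation theory, the martingale part of $\rd X_s[\varphi]\psi$ is
\[
\sum_{i\ne j}S_{ij}[\varphi]\,c_jv_i\,\rd h_{ij}+\sum_kY_k[\varphi]\,\rd h_{kk},\qquad Y_k[\varphi]:=\sum_jT_{kj}[\varphi]\,c_jv_j .
\]
Here $S_{ij}$ and $T_{kj}$ are defined like $X_s$, with $Q$ replaced respectively by
\[
\frac{q_i-q_j}{E_i-E_j}=-r_ir_j(r_i+b_ir_j)\prod_{l\ne i,j}b_l,\qquad
\frac{\partial q_j}{\partial E_k}=\begin{cases}-\ii\delta r_k^2r_j^2\prod_{l\ne j,k}b_l,&k\ne j,\\-2r_jq_j,&k=j.\end{cases}
\]
Call $i$ a bulk index if $E_i\in I_4$. For any other index, $|r_i|\lesssim1$ on the support of $\phi$. Put $d_{ij}:=|E_i-E_j|+\eta$ if both indices are in the bulk, and $d_{ij}:=1$ otherwise. Put $\mathfrak a_i:=\mathfrak a(E_i)$ in the bulk, and $\mathfrak a_i:=0$ otherwise. We use the elementary bounds
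\[
\int_{I_3}|r_i|^2|r_j|^n\,\rd x\lesssim\eta^{-1}d_{ij}^{-n}\qquad(n=0,1,2),
\]
and $|\mathfrak a(x)-\mathfrak a_i|\lesssim1/(\tau|r_i|)$ for bulk $i$. They give
\begin{equation}\label{eq:ST}
\begin{aligned}
|S_{ij}[\varphi]|&\lesssim\frac1{t\eta d_{ij}},&\qquad|\mathfrak a_iS_{ij}[\phi]-S_{ij}[\phi\mathfrak a]|&\lesssim\frac1{\tau t\eta},\\
|T_{kj}[\varphi]|&\lesssim\frac{\mathbf 1(k=j)+\delta/\eta}{t\,d_{kj}^2},&|\mathfrak a_jT_{kj}[\phi]-T_{kj}[\phi\mathfrak a]|&\lesssim\frac1{\tau t\,d_{kj}} .
\end{aligned}
\end{equation}
By \eqref{eq:ETH}, $\sum_id_{ij}^{-n}\prec NL\eta^{1-n}$ for $n\ge1$. In particular, the row and column sums of $(|T_{kj}|)$ are $\cO_\prec((1+N\delta)/(t\eta^2))$. Schur's test then shows that, for all $x_j\ge0$,
\begin{equation}\label{eq:Schur}
\frac1N\sum_k\Big(\sum_j|T_{kj}|x_j\Big)^2\prec R_s\sum_jx_j^2 .
\end{equation}
Note also that the non-bulk component of each $Y_k$ has norm $\cO(1/t)$, and that $t^{-2}\le\eta^3R_s\lesssim\Theta^2R_s$.

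\emph{The evolution of $\Xi_s$.} The martingale part of $\rd\Xi_s$ consists of terms $\langle y,\rd X_s[\varphi]\psi\rangle$ and their conjugates, with $\|y\|\lesssim1$. Write $y_i:=\langle v_i,y\rangle$ and recall that $|c_j|^2\prec1/D$ in the bulk. The quadratic variation density of such a term is
\[
\frac1N\sum_{i\ne j}|y_iS_{ij}c_j|^2+\frac1N\sum_k|\langle y,Y_k\rangle|^2\prec\frac{R_s}D+\frac1{Nt^2\eta^2}+\frac1{t^2}\lesssim\Theta^2R_s .
\]
The It\^o correction in $\rd\Xi_s$ has density
\[
\frac1N\sum_{i\ne j}|c_j|^2\,\overline{S_{ij}[\phi]}\,\big(A_{v_iv_i}S_{ij}[\phi]-S_{ij}[\phi\mathfrak a]\big)+\frac1N\sum_k\big\langle Y_k[\phi],AY_k[\phi]-Y_k[\phi\mathfrak a]\big\rangle .
\]
Split $A=\sum_i\mathfrak a_i\pr{v_i}+A'$. Then $\|A'\|\le2$, and the entries of $A'$ between bulk eigenvectors are $\cO_\prec(\Theta)$ by \eqref{eq:ETH} and \eqref{eq:par}. By \eqref{eq:ST}, the terms without $A'$ are bounded by a constant times
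\[
\frac1N\sum_{i,j}|c_j|^2\Big(\frac1{\tau t^2\eta^2d_{ij}}+\frac1{\tau t^2d_{ij}^3}\Big)\prec\frac L{\tau t^2\eta^2}\lesssim\Theta R_s .
\]
The matrix $A'$ contributes $\cO_\prec(\Theta R_s+(t\eta)^{-2})$ to the first sum. By \eqref{eq:Schur} with $x_j=|c_j|$, it contributes $\cO_\prec(\Theta R_s+\sqrt{R_s}/t)$ to the second. In both bounds the last term accounts for the non-bulk indices and is $\cO(\Theta R_s)$.

Integrating with \eqref{eq:par}, we obtain $\Xi_\tau-\Xi_{\tau-\sigma}\prec N^{2\xi}\Theta$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Apply the Cauchy--Pompeiu formula to the function $(\phi^2\mathfrak a)(x)(1-|y|/\tau)_+$, whose Lipschitz constant is $\cO(1/\tau)$. The first error is then at most
\[
\frac C\tau\int_0^\tau\int_{I_3}\big|(G^\tau-M)(x+\ii y)_{\psi\psi}\big|\,\rd x\,\rd y\prec D^{-1/2}.
\]
Indeed, the inner integral is always $\cO(1+|\log y|)$, and by \eqref{eq:LL} it is $\cO_\prec((Ny)^{-1/2})$ for $y\ge N^{\xi-1}$.

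For the second claim, \eqref{eq:MDE} and \eqref{eq:bulk} show that on $I_5$
\[
\varrho_j=\tau\rho|\nu_j|^2,\qquad|\nu_j(x)|\sim(|x-\mu_j|+\tau)^{-1},\qquad|\nu_j'|\lesssim|\nu_j|^2 .
\]
Thus $\|(\phi\varrho_j)'\|_1\lesssim\tau^{-1}$ and $\|(\phi\varrho_j)'\|_2\lesssim\tau^{-3/2}$. Integration by parts gives $\|f_t^\sharp\|\lesssim1/(\tau t)$, and the same bound for $|h_j|$ outside $I_4$. Moreover,
\begin{equation}\label{eq:h}
h_j=\mathcal C[f_t\varrho_j]-f_t\nu_j,\qquad\mathcal C[g](y):=\int\frac{g(x)\,\rd x}{x-y-\ii0}.
\end{equation}
The operator $\mathcal C/(2\pi\ii)$ is the orthogonal projection onto positive frequencies, so $\|\mathcal C[f_t\varrho_j]\|_2\lesssim\tau^{-3/2}/t$. Since $\|\phi\nu_j\|_2\lesssim\tau^{-1/2}$, we conclude that
\[
\tau\int|h_j|^2\rho^A=\tau\int\phi^2|\nu_j|^2\rho^A+\cO\Big(\frac1{\tau t}\Big)=\int\phi^2\mathfrak a\varrho_j+\cO(D^{-1/2}).\qedhere
\]
\end{proof}

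\subsection{Step (iii): Removal of the Gaussian component and proof of Theorem \ref{thm:free}}
Let $\eta$ and $f_*$ be as in \eqref{eq:contour}, and let $L=1+(N\eta)^{-1}\le2+t/N$.

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $Z_*:=\langle f_*(H_\lambda)\psi,Af_*(H_\lambda)\psi\rangle-q$, where $q=\cO(1)$ is real and deterministic. Assume that $LD^{-1/2}\le N^{-c}$ and $\gamma L^4\le N^{-c}$ for a fixed $c>0$. Let $\Psi\ge1/N$ be deterministic. If $Z_*\prec\Psi$ for all $\gamma$-divisible Wigner matrices, then $Z_*\prec\Psi$ for all Wigner matrices.
\end{lemma}

\begin{lemma}[Reverse heat flow]\label{lem:heat}
Let $W$ have smooth entries and fix $c,C>0$. Then the law of $W$ is within $\cO(N^{-C})$, in total variation, of the law of an $N^{-c}$-divisible Wigner matrix.
\end{lemma}

For $t\le\lambda N^{3/2-\epsilon}$ we have $LD^{-1/2}\lesssim N^{-\epsilon}$, and the $\gamma$ of Proposition \ref{prop:div} satisfies $\gamma L^4\lesssim N^{-\xi}$. The same proposition, applied to the GUE, shows that $q=\cF[f_t]$ is bounded. Lemma \ref{lem:extra} thus gives $Z\prec N^{C\xi}D^{-1/2}$ in case (a). Since $\gamma\le N^{-5\xi}$ for every $t$, Lemma \ref{lem:heat} gives this bound in case (b). As $\xi$ is arbitrary, Theorem \ref{thm:free} follows.\qed

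Lemma \ref{lem:heat} is proved in Appendix \ref{app:heat}.

\begin{proof}[Proof of Lemma \ref{lem:extra}]
For $0\le u\le1/2$, let $W_u$ be obtained by replacing each entry $w$ of $W$ by
\[
(1-u)^{-1}\mathsf b\,w+\sqrt u\,\mathsf g .
\]
Here $\mathsf g$ is the corresponding GUE entry, $\mathsf b\in\{0,1\}$ has mean $(1-u)^3$, and all these variables are independent. Then $W_u$ is a $u$-divisible Wigner matrix.

Denote the law of an entry by $\pi_u$, and its mixed moments by $N^{-|k|/2}\mathsf m_k(u)$, suppressing the distinction between diagonal and off-diagonal entries. Each $\mathsf m_k$ is smooth with bounded derivatives, and it is constant if $|k|\le3$. Fix $p$ and put $F:=Z_*^{2p}$. We show that a high order finite difference of $u\mapsto\E F(W_u)$ is negligible.

\emph{Derivatives of $F$.} The function $F$ is a linear combination of integrals of products of at most $2p$ factors $\langle G(w)\psi,AG(z)\psi\rangle$. Fix the spectral parameters $z_1,z_2,\dots$ of such a product. For any Wigner matrix and any position $e=(a,b)$, put
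\[
g_a:=\sum_l|G(z_l)|_{aa},\qquad x_e:=\sqrt{\tau g_ag_b/N}.
\]
By \eqref{eq:absG},
\begin{equation}\label{eq:x}
\max_ex_e\prec LD^{-1/2}\le N^{-c},\qquad\sum_ex_e^4\le\Big(\frac\tau N\sum_ag_a^2\Big)^2\prec L^4 .
\end{equation}
Change the entries in a set $S$ of boundedly many positions by $\cO_\prec(N^{-1/2})$. By a Neumann series, each new resolvent has the form $|G|^{1/2}R|G|^{1/2}$ with $\|R\|\le2$ w.v.h.p. A derivative in $w_{ab}$ inserts $\lambda$ times a matrix unit between two factors $|G|^{1/2}$, and this block has norm at most $\sqrt N x_e$. So for a multi-index $\mathbf k=(k_e)_{e\in S}$, the $\mathbf k$-th derivative of the product at the changed matrix is w.v.h.p.\ at most
\begin{equation}\label{eq:Fder}
C\eta^{-4p}N^{|\mathbf k|/2}\prod_{e\in S}x_e^{|k_e|}.
\end{equation}
Note that the factor $\eta^{-4p}\le N^{8p}$ does not depend on $S$ or $\mathbf k$. Exceptional events do not affect expectations, because all derivatives have deterministic polynomial bounds.

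\emph{Expansion.} For $\vartheta\in[0,1]$, the mixture $\pi_{u,\vartheta}:=\pi_0+\vartheta(\pi_u-\pi_0)$ again defines a Wigner matrix. Taylor's formula in $\vartheta$ gives, for some $\vartheta\in[0,1]$,
\begin{gather*}
\E F(W_u)=\sum_{l<n}J_l(u,0)+J_n(u,\vartheta),\\
J_l(u,\vartheta):=\sum_{|S|=l}\int F\,\rd(\pi_u-\pi_0)^{\otimes S}\,\rd\pi_{u,\vartheta}^{\otimes S^c}.
\end{gather*}
Let $W^S$ be the matrix whose entries in $S$ are set to zero. Expand $F$ in these entries around $W^S$, with a remainder of total order $n'$. By \eqref{eq:x} and \eqref{eq:Fder}, the remainders add up to $\cO(N^{8p+2n+1-cn'})$. For large $n'$ we thus have
\[
J_l(u,\vartheta)=\sum_{|S|=l}\ \sum_{|\mathbf k|<n'}\frac{\E_{u,\vartheta}\,\partial^{\mathbf k}F(W^S)}{\mathbf k!\,N^{|\mathbf k|/2}}\prod_{e\in S}\big(\mathsf m_{k_e}(u)-\mathsf m_{k_e}(0)\big)+\cO(N^{-2p}).
\]
Only terms with $|k_e|\ge4$ for all $e\in S$ survive. By \eqref{eq:x} and \eqref{eq:Fder}, the absolute values of the fractions in these terms sum to $\cO(N^{8p+1}L^{4l})$.

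For $u\le n\gamma$, the sum representing $J_n$ is therefore $\cO(N^{8p+1}(\gamma L^4)^n)$. For $\vartheta=0$ the fractions do not depend on $u$, while the $n$-th difference of each product, with step $\gamma$, is $\cO(\gamma^n)$. Choosing $n\ge(10p+1)/c$, we obtain
\[
\Big|\sum_{j=0}^n(-1)^j\binom nj\E F(W_{j\gamma})\Big|\lesssim N^{8p+1}(\gamma L^4)^n+N^{-2p}\lesssim N^{-2p}.
\]
The terms with $j\ge1$ are $\cO_\prec(\Psi^{2p})$ by assumption. Hence so is $\E F(W)$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The golden rule: Proof of Theorem \ref{thm:main}}\label{sec:golden}
\emph{Verification of \eqref{eq:bulk}.} By Assumption \ref{ass:H}, $m_0$ is bounded and Lipschitz on $I_6+\ii[0,2]$, and there $\Im m_0\ge2c_1$ for a constant $c_1>0$. Let $z\in I_5+\ii(0,1]$, and note that $|\omega(z)-z|\le\lambda$. If $\Im\omega\ge\eta_0$ and $c_*$ is small, then $\Im m=\Im\ntr{M_0(\omega)}\ge c_1$, and hence $\Im\omega\ge c_1\tau\ge2\eta_0$. By continuity, starting from $\Im z=1$, these bounds hold for all such $z$. It follows that
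\begin{equation}\label{eq:mm0}
|m(z)-m_0(z)|\lesssim\epsilon_0+\tau .
\end{equation}
Cauchy's estimate on a disc of radius $c_1\tau/2$ gives $\tau|\ntr{M^2}|\lesssim\epsilon_0+\tau$. As $m'=\ntr{M^2}/(1-\tau\ntr{M^2})$, this proves \eqref{eq:bulk}.

\emph{Removal of the cutoff.} Choose $\phi=1$ on $I_2$. For $k=1,2$, let $\phi_k$ be smooth, equal to one on $I_{k-1}$ and supported in $I_k$. Since $\|W\|\le3$ w.v.h.p., each $g\in\{\phi,\phi_1,\phi_2\}$ satisfies $\|g(H_\lambda)-g(H_0)\|\lesssim\lambda$.

Put $\psi_t:=\ee^{-\ii tH_\lambda}\psi$ and $y:=(1-\phi(H_\lambda))\psi_t$. Using $\phi$, $\phi_1$ and $\phi_2$ in turn, we get
\[
\|y\|\lesssim\lambda,\qquad\|(1-\Pi)\psi_t\|\lesssim\lambda,\qquad\|\Pi y\|=\|\Pi(\phi_2(H_0)-\phi_2(H_\lambda))y\|\lesssim\lambda^2 .
\]
The cutoff therefore changes $\langle\psi_t,A\psi_t\rangle$ by $2\Re\langle y,A\psi_t\rangle-\langle y,Ay\rangle=\cO(\lambda^2+\lambda\|[A,\Pi]\|)$.

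\emph{Evaluation of $\cF[f_t]$.} Let $\cE_1:=\epsilon_0+\tau|\log\tau|$. For $\mu_j\in I$ define
\[
\hat\mu_j:=\mu_j-\tau m_0(\mu_j),\quad\hat\nu_j(x):=\frac1{\hat\mu_j-x},\quad\hat\varrho_j:=\frac{\Im\hat\nu_j}\pi,\quad d(x):=|x-\mu_j|+\tau .
\]
By \eqref{eq:mm0}, on $I_5$ we have $|m-m_0(\mu_j)|\lesssim\epsilon_0+d$, and so $|\nu_j-\hat\nu_j|\lesssim\tau(\epsilon_0+d)/d^2$. Hence
\begin{equation}\label{eq:Lp}
\|\phi\varrho_j-\hat\varrho_j\|_1\lesssim\cE_1,\qquad\|\phi\varrho_j-\hat\varrho_j\|_2+\|\nu_j-\hat\nu_j\|_{L^2(I_5)}\lesssim\cE_1/\lambda .
\end{equation}
Since $\int\ee^{-\ii tx}\hat\varrho_j(x)\,\rd x=\ee^{-\ii t\hat\mu_j}$, the first terms of $\cF[f_t]$ and \eqref{eq:main} agree up to $\cO(\cE_1)$.

In the second term we compare $h_j$ with
\[
\hat h_j(y):=\int\frac{\ee^{-\ii tx}-\ee^{-\ii ty}}{x-y}\hat\varrho_j(x)\,\rd x=\frac{\ee^{-\ii t\hat\mu_j}-\ee^{-\ii ty}}{\hat\mu_j-y}=\cO\big(1/d(y)\big).
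\]
By \eqref{eq:h} and \eqref{eq:Lp}, the $L^2$ norm of $h_j-\hat h_j$ is $\cO(\cE_1/\lambda)$ on $I_2$, and $\cO(1+\cE_1/\lambda)$ on $I_4\setminus I_2$. Outside $I_4$ we have $|h_j|\lesssim1$. Since $\|\hat h_j\|_2\lesssim1/\lambda$, it follows that
\[
\tau\int|h_j|^2\rho^A=\tau\int_{I_2}|\hat h_j|^2\rho^A+\cO(\cE_1).
\]
On $I_2$ we replace $\rho^A(y)=\pi^{-1}\ntr{A\,\Im M_0(y+\tau m(y))}$ by $\pi^{-1}\ntr{A\,\Im M_0(y+\tau m_0(\mu_j))}$. The difference is $\cO(\epsilon_0+d(y))$ by the resolvent identity, because $\ntr{|M_0|^2}\lesssim1/\tau$ at both arguments. This replacement, and the subsequent extension of the integral to $\R$, cost $\cO(\cE_1)$.

Finally, insert $|\hat h_j(y)|=|\int_0^t\ee^{\ii s(y-\hat\mu_j)}\rd s|$ and integrate in $y$. The result is
\[
\frac\tau N\sum_kA_{u_ku_k}\int_0^t\!\!\int_0^t\ee^{\ii(s-s')(\mu_k-\mu_j)}\ee^{-2\alpha_j\tau\max\{s,s'\}}\,\rd s\,\rd s' .
\]
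Summing with the weights $p_j$ gives $\langle A\rangle_{\widetilde P_{\lambda,t}}$. All errors are uniform in $t$, so Theorem \ref{thm:free} implies Theorem \ref{thm:main}.\qed

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{prop:opt}}\label{sec:opt}
By Assumption \ref{ass:H}, for $\mu_j\in I$ and $y\ge\eta_0$,
\begin{equation}\label{eq:Poisson}
\frac1N\sum_k\frac y{(\mu_k-\mu_j)^2+y^2}=\Im m_0(\mu_j+\ii y)+\cO(\epsilon_0)\lesssim1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
With $u=\mu_k-\mu_j$ and $b=2\alpha_j\tau$, the integral in $\widetilde P_{\lambda,t}$ equals
\[
k_t=\frac{1-\ee^{-bt}(\cos tu+bu^{-1}\sin tu)}{u^2+b^2}.
\]
Thus $|k_t-k_\infty|\le(1+bt)\ee^{-bt}k_\infty$ and $|k_t|\le2btk_\infty+\min\{t^2,2u^{-2}\}$. Sum these bounds using \eqref{eq:Poisson}, noting that the first claim is trivial for $T\ge1$. It remains to observe that $\|g_\lambda(t)\|\le\ee^{-\alpha T}$ and $\|g_\lambda(t)-\mathbf 1_I(H_0)\|\lesssim T$.
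\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
(a) Let $\mathcal S$ be spanned by the $u_k$ with $|\mu_k-\mu_j|\le R\tau$, for a large constant $R$. By \eqref{eq:Poisson}, its dimension is $n\lesssim RD$, and $\widetilde P_\lambda$ gives it weight $1+\cO(1/R+\epsilon_0+\tau)$. Also $\|\widetilde P_\lambda\|\lesssim1/D$.

Let $Q$ be the compression of $P_\lambda(t)$ to $\mathcal S$. Apply Corollary \ref{cor} to the projection onto $\mathcal S$ and to the rank one projections within $\mathcal S$. This gives $\Tr\E Q\ge3/4$ and $\|\E Q\|\le1/8$, so in particular $n\ge6$. Since $Q$ has rank at most one, $Q':=Q-\E Q$ satisfies $\E\Tr Q'^2\ge9/16-1/8$. Moreover $|\Tr Q'|\le1$.

Take a traceless diagonal matrix on $\mathcal S$ with entries $\pm1$ and at most one zero, and let $A$ be its conjugate by a Haar unitary. Averaging over $A$ gives
\[
\E_A\operatorname{Var}\langle A\rangle_{P_\lambda(t)}=\frac{\Tr A^2}{n^2-1}\,\E\Big[\Tr Q'^2-\frac{(\Tr Q')^2}n\Big]\ge\frac1{4(n+1)}.
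\]
Some realization of $A$, extended by zero, has the required properties.

(b) Choose finitely many realizations of $W$ with total probability at least $1-1/N$. Apply Dirichlet's theorem on simultaneous approximation to all eigenvalues of the corresponding matrices $H_\lambda$. It gives arbitrarily large $t$ such that $\|\ee^{-\ii tH_\lambda}-1\|\le1/N$ for each of them.
\end{proof}

\appendix
\section{Auxiliary results and additional proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:input}}\label{app:input}
We use two results of \cite{CEH}. They hold for $H^s$ with any Hermitian $H_0$, provided that $\|H_0\|/\sqrt s$ is bounded by a fixed power of $N$. We drop the superscript $s$ and put $\Gamma:=\Im M/\ntr{\Im M}$.

\emph{Local law} \cite[Theorem 2.3]{CEH}. If $z$ is bounded, $\eta=|\Im z|$, and $N\eta|\ntr{\Im M}|\ge N^c$ for a fixed $c>0$, then
\[
\ntr{(G-M)B}\prec\frac{\|B\|}{N\eta},\qquad(G-M)_{xx}\prec\sqrt{\frac{|\ntr{\Im M}|}{N\eta}}\;\Gamma_{xx}.
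\]

\emph{ETH} \cite[Theorem 2.5]{CEH}. Fix any small $c>0$. Let $\eta_i$ solve $N\eta_i\ntr{\Im M(E_i+\ii\eta_i)}=\pi$, and let $M_i,\Gamma_i$ be the values of $M,\Gamma$ at $z_i:=E_i+\ii N^c\eta_i$. Let $\theta_{ij}$ be the Heaviside function of $s\Re\ntr{M_iM_j^*}-1/2$, and put $\mathring A:=A-\theta_{ij}\ntr{M_iAM_j^*}/\ntr{M_iM_j^*}$. Then
\begin{align*}
N\big|A_{v_iv_j}-\delta_{ij}\theta_{ij}\ntr{\Gamma_iA}\big|^2\prec{}&\ntr{\Gamma_i\mathring A\Gamma_j\mathring A^*}+\theta_{ij}\,s\,\frac{|\ntr{M_i\mathring A\Gamma_j}\ntr{\Gamma_i\mathring A^*M_j}|}{|1-s\ntr{M_iM_j}|}\\
&+(1-\theta_{ij})\,s^2\max\big|\ntr{M_i^{(*)}\mathring AM_j^{(*)}}\big|^2\ntr{\Gamma_i\Gamma_j},
\end{align*}
where the maximum runs over the four choices of adjoints.

For $s\ge N^{-100}$, part (a) follows from the local law, the identity $M^s(z_s)=M^\tau(z)$ and Harnack's inequality. For smaller $s$ we have $|\Im z_s|\gtrsim\tau$, and both $G^s$ and $M^s$ equal $M_0$ up to $\cO_\prec(N^{-40})$ in norm, which is sufficient. A grid argument makes all local laws simultaneous in the spectral parameter.

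For part (b) we first show that \eqref{eq:bulk} is stable in $s$. Let $\mathfrak m:=\ntr{M_0}$, $z\in I_5+\ii(0,1]$ and $\omega=\omega(z)$. Then $\Im\omega\gtrsim\tau$ and $|1-\tau\mathfrak m'(\omega)|=1/|\omega'(z)|\gtrsim1$. By Harnack's inequality, $|\mathfrak m^{(k)}|\lesssim\tau^{-k}$ for $k\le2$ on a disc of radius $\sim\tau$ around $\omega$.

If $(\tau-s)/\tau$ is small, Rouch\'e's theorem gives a solution of $\omega_s-s\mathfrak m(\omega_s)=z$ with $|\omega_s-\omega|\lesssim\tau-s$. By uniqueness, $M^s(z)=M_0(\omega_s)$. Hence \eqref{eq:bulk} also holds for $M^s$, with $\|M^s\|\lesssim1/\tau$ and $|\omega_s'|\lesssim1$. Since $\ntr{|M_0|^2}\lesssim1/\tau$ on these discs, $\mathfrak a$ has the stated Lipschitz constant, and
\[
\ntr{\Gamma(z)A}=\mathfrak a(\Re z)+\cO\big((\Im z+\tau-s)/\tau\big).
\]

The local law now gives the lower bound on $\Im\ntr G$. Applied at height $N^{c-1}$, it also gives the first two bounds in \eqref{eq:ETH}. For the third, let $E_i,E_j\in I_4$. Then $\eta_i\sim1/N$, and $\theta_{ii}=1$ because $s\ntr{|M_i|^2}=1-\Im z_i/\Im\omega_s(z_i)$. Moreover, $\|\mathring A\|\le3$, $\ntr{\Gamma_i}=1$, $\|\Gamma_i\|\lesssim1/\tau$, $\ntr{|M_i|^2}\le1/s$, and
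\[
\frac1{1-s\ntr{M_iM_j}}=\frac{\omega_s(z_i)-\omega_s(z_j)}{z_i-z_j}=\cO(1).
\]
All three terms in the ETH bound are therefore $\cO(1/\tau)$.\qed

\subsection{Proof of Lemma \ref{lem:heat}}\label{app:heat}
Let $\gamma=N^{-c}$ and let $\mathsf p$ be one of the two entry densities. Let $\mathcal A$ be the multiple of the Laplacian for which $\ee^{\gamma\mathcal A}$ is convolution with a real, respectively circular complex, Gaussian of variance $\gamma$. For $n\ge2$ put
\[
\mathsf p_\gamma:=\sum_{k<n}\frac{(-\gamma\mathcal A)^k}{k!}\,\mathsf p=(1+\gamma h)\,\mathsf p .
\]
Here $h$ is bounded in every $L^q(\mathsf p)$, uniformly in $\gamma\le1$. The $\gamma$-derivative of $\ee^{\gamma\mathcal A}\mathsf p_\gamma$ is $(-\gamma)^{n-1}\ee^{\gamma\mathcal A}\mathcal A^n\mathsf p/(n-1)!$. Hence $\|\ee^{\gamma\mathcal A}\mathsf p_\gamma-\mathsf p\|_1\lesssim\gamma^n$.

By integration by parts, $\mathsf p_\gamma$ has mass one, mean zero and $1-\gamma$ times the covariance of $\mathsf p$. Its negative part is at most $|\gamma h|^n\mathsf p$. Passing to the normalized positive part thus changes $\mathsf p_\gamma$ by $\cO(\gamma^n)$, both in $L^1$ and in each moment. An affine map within $\cO(\gamma^n)$ of the identity restores the mean and the covariance. After convolution with the Gaussian, this map causes an $L^1$ error $\cO(\gamma^{n-1/2})$.

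We obtain a $\gamma$-divisible Wigner matrix, with moment bounds independent of $N$, at total variation distance $\cO(N^2\gamma^{n-1/2})$ from $W$. Taking $n$ large proves the lemma.\qed

\end{document}
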